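\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Boundary twists and genus one open books]{Boundary Dehn twists and the Heegaard Floer homology of genus one open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\tp{\mathcal{T}^+}
\newcommand\Sc{\mathrm{Spin}^c}
\newcommand\spc{\mathfrak{s}}
\newcommand\spt{\mathfrak{t}}
\newcommand\so{\mathfrak{s}_0}
\newcommand\hfp{HF^{+}}
\newcommand\hfk{\widehat{HFK}}
\newcommand\mt{\widehat{M}}
\newcommand\tref{\mathcal{R}}
\newcommand\fige{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin's computation of the Heegaard Floer homology, as a $\qq$-graded $\zz[U]$-module, of the rational homology 3-spheres which contain a genus one fibered knot. The proof rests on an exact triangle which shows that a Dehn twist around the boundary of the page changes $\hfp$ by a single copy of $\zz$. We also recover Baldwin's computation for torus bundles with $b_1=1$ and his classification of $L$-spaces.
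\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a compact oriented surface of genus one with connected boundary, and let $\phi$ be a diffeomorphism of $T$ which fixes $\partial T$ pointwise. The mapping torus $N$ of $\phi$ has two preferred Dehn fillings. Filling along $\{p\}\times S^1$, for $p\in\partial T$, gives the 3-manifold $M_\phi$ with open book decomposition $(T,\phi)$. The core of the solid torus is the \emph{binding}, a genus one fibered knot. Filling along $\partial T$ gives a torus bundle $\mt_\phi$. We write $\xi_\phi$ for the contact structure on $M_\phi$ supported by the open book, and $\so$ for its $\Sc$ structure.

In \cite{bald2}, Baldwin computes $\hfp(M_\phi)$ whenever $b_1(M_\phi)=0$. In the $\Sc$ structure $\so$, the answer is the Floer homology of a $-1/k$-surgery on a trefoil or on the figure-eight, with an explicit shift in grading. In every other $\Sc$ structure it is a \emph{tower}, by which we mean a copy of $\zz[U,U^{-1}]/U\zz[U]$. In this paper we give a short proof of this result, Theorem \ref{thm:main} below, and of its companion for $\mt_\phi$, Theorem \ref{thm:bundle}. We work over $\zz$ and with absolute gradings throughout.

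\begin{definition}
A rational homology 3-sphere $Y$ is an \emph{$L$-space} if $\hfp(Y,\spc)$ is a tower for every $\spc\in\Sc(Y)$.
\end{definition}

Baldwin's proof determines the whole complex $CFK^\infty$ of the binding when $M_\phi$ is an $L$-space, and then applies the rational surgery formula. Three complexes occur, and they are told apart by the classification of tight genus one open books in \cite{bald1,hkm}. The gradings come from a study of cobordism maps, which uses the naturality of the contact invariant, exact triangles in knot Floer homology, and calculations of Jabuka and Mark.

None of these steps is needed here. For a knot of genus one, $\pm1$-surgery is already a large surgery, and on the binding it amounts to composing $\phi$ with a boundary Dehn twist $\delta^{\mp1}$. Since the extremal knot Floer groups of a fibered knot have rank one, this gives an exact triangle
$$\cdots\to\zz\to\hfp(M_{\delta^k\phi})\to\hfp(M_{\delta^{k+1}\phi})\to\zz\to\cdots$$
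for every $k$. We obtain the triangle in two ways, and comparing them shows that the grading of $\zz$ does not depend on $k$. Elementary algebra then determines all of the groups $\hfp(M_{\delta^k\phi})$, either from two consecutive $L$-spaces in the sequence or from one $L$-space and its correction term. We never compute the middle knot Floer group, a differential, or the map induced by a cobordism on a contact class. The Floer homologies of the $-1/k$-surgeries on the trefoils and the figure-eight come out as special cases.

Several ideas below are borrowed. The induction which produces $L$-spaces is a version of Baldwin's \cite{bald1,bald2}. He also uses the two lens spaces in part III of the proof of Proposition \ref{prop:start}, although we need only an inequality where he follows generators through cobordisms. Reading off the top knot Floer group from the large surgery formula goes back to Ozsv\'ath and Szab\'o \cite[Corollary 4.5]{osknot}, and the Chern class argument in Lemma \ref{lem:W} is in the spirit of Etnyre and Ozbagci \cite{eo}. The closest relative of our triangle that we know of is the one with which Hedden and Mark study boundary twists \cite{hm}. Its third term is a twisted Floer group of the $0$-surgery, which in genus one has Novikov coefficients, as in the work of Ai and Peters \cite{ap}.

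\subsection*{Organization}
Section \ref{sec:mcg} lists the monodromies and connects each of them to a trefoil or to the figure-eight. Section \ref{sec:binding} constructs the exact triangle. Section \ref{sec:page} describes the effect of one non-separating Dehn twist, and Section \ref{sec:start} uses this to find the $L$-spaces and gradings from which the computation starts. Section \ref{sec:main} proves the two theorems.

\section{Monodromies of genus one open books}
\label{sec:mcg}

We use the same letter for a curve in $T$ and the right-handed Dehn twist around it. Let $x$ and $y$ be curves which meet once. They generate the mapping class group of $T$, which is the braid group $B_3=\langle x,y\mid xyx=yxy\rangle$, and $M_\phi$ is the double cover of $S^3$ branched along the closure of the braid $\phi$. The element
$$h=(xy)^3=xy^2xy^2=yx^2yx^2$$
is central, and $\delta=h^2$ is the boundary twist. Conjugate monodromies give the same open book, and we do not distinguish between them. The action on $H_1(T)$ is given by
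$$x_*=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y^{-1}_*=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad h_*=-I.$$
Since $H_1(M_\phi)=\mathrm{coker}(\phi_*-I)$, the manifold $M_\phi$ is a rational homology sphere exactly when
$$D(\phi)=\det(\phi_*-I)=2-\mathrm{tr}\,\phi_*$$
is non-zero, and then $|H_1(M_\phi)|=|D(\phi)|$.

From now on, $w$ denotes a word $xy^{-a_1}\cdots xy^{-a_n}$ with all $a_i\geq0$ and $A=\sum a_i>0$. Murasugi \cite{mur} shows that every 3-braid is conjugate to a power of $h$ times one of $w$, $y^m$ with $m\in\zz$, or $x^my^{-1}$ with $m\in\{-1,-2,-3\}$. As $D(h^{2k}y^m)=0$, every $\phi$ with $b_1(M_\phi)=0$ is conjugate to $\delta^k\psi$ for some $k\in\zz$ and some $\psi$ in Table \ref{table}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
$\psi$ & $\rho$ & $J$ & $\Delta$\\ \hline\hline
$w$ & $xy^{-1}$ & $\fige$ & $(n-A)/4$\\ \hline
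$hw$ & $xy$ & $\tref$ & $(n+4-A)/4$\\ \hline
$hy^m$, \ $m\in\zz$ & $xy$ & $\tref$ & $(m+4)/4$\\ \hline
$hx^my^{-1}$, \ $m\in\{-1,-2,-3\}$ & $xy$ & $\tref$ & $(m+3)/4$\\ \hline
$x^my^{-1}$, \ $m\in\{-1,-2,-3\}$ & $x^{-1}y^{-1}$ & $-\tref$ & $(m+1)/4$\\ \hline
\end{tabular}
\end{center}
\vspace{2mm}
\caption{The monodromies $\psi$ and their models $\rho$.}
\label{table}
\end{table}

The table assigns to each $\psi$ a model $\rho$ with $M_\rho=S^3$. The binding $J$ of $(T,\rho)$ is the right-handed trefoil $\tref$, the left-handed trefoil $-\tref$, or the figure-eight $\fige$. In every row, $4\Delta$ is the exponent sum of $\psi$ minus that of $\rho$.

\begin{definition}
A \emph{move} replaces $\phi$ by $\phi'=\gamma^{\pm1}\phi$, where $\gamma$ is a non-separating curve and $D(\phi)D(\phi')>0$. The move is \emph{increasing} if $|D(\phi')|>|D(\phi)|$.
\end{definition}

Inserting or deleting one letter anywhere in a word is a move, provided that $D$ keeps its sign. Multiplying both $\phi$ and $\phi'$ by $\delta^k$ takes moves to moves, and increasing moves to increasing moves.

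\begin{lemma}
\label{lem:chain}
Each $\psi$ in Table \ref{table} is obtained from its model $\rho$ by a sequence of moves. Outside of the third row, these moves can be chosen to be increasing.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Since $D(x^py^q)=pq$, the sequences $xy,x^2y,x^3y,\dots$ and $x^{-1}y^{-1},x^{-2}y^{-1},\dots$ consist of increasing moves. Moreover, $hx^my^{-1}=yx^2yx^{m+2}y^{-1}$ is conjugate to $x^{m+4}y$. This settles the last two rows, and shows that increasing moves lead from $xy$ to $hy^{-1}$ and to $hxy^{-1}$. The third row follows, because $D(hy^m)=4$ for all $m$.

For the first two rows, rotate $w$ cyclically so that it begins with $xy^{-1}$, and append its remaining letters one at a time. The matrix of each partial word has positive entries and trace at least $3$, and appending a letter adds an off-diagonal entry to the trace. Thus increasing moves lead from $xy^{-1}$ to $w$, and from $hxy^{-1}$ to $hw$.
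\end{proof}

\section{Surgery on the binding}
\label{sec:binding}

In this section we fix $\phi$ with $D(\phi)\neq0$ and compare the manifolds $Y_k=M_{\delta^k\phi}$. Let $K_k\subset Y_k$ be the binding. Then $Y_{k+l}$ is the result of $-1/l$-surgery on $K_k$, and all of the $K_k$ have the same fibered exterior $N$. As $K_k$ is null-homologous, restriction is a bijection $\Sc(Y_k)\to\Sc(N)$, and we use these bijections to identify the sets $\Sc(Y_k)$. The notation $\so$ is consistent with this identification. Indeed, a supported contact structure has a Reeb field transverse to the pages, so over $N$ it is homotopic to the field of planes tangent to the pages.

We write $\tp_d$ for the tower whose lowest grading is $d$, and $\zz^r_d$ for a copy of $\zz^r$ in grading $d$ on which $U$ acts trivially. The module $G\{s\}$ is $G$ with all gradings raised by $s$.

\begin{proposition}
\label{prop:triangle}
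Let $\kappa=\kappa(\phi)$ be the Maslov grading of $\hfk(Y_0,K_0,-1)\cong\zz$. For every $k\in\zz$ there is an exact triangle of $\zz[U]$-modules
\begin{equation}
\label{eqn:triangle}
\cdots\to\zz_\kappa\xrightarrow{\ \iota\ }\hfp(Y_k,\so)\xrightarrow{\ f\ }\hfp(Y_{k+1},\so)\xrightarrow{\ \partial\ }\zz_\kappa\to\cdots
\end{equation}
in which $\iota$ and $f$ have degree $0$ and $\partial$ has degree $-1$. For $\spc\neq\so$, the graded module $\hfp(Y_k,\spc)$ is independent of $k$. Finally, $\kappa=d_3(\xi_{\delta^k\phi})-2$ for all large $k$.
\end{proposition}

Here $d_3$ is the three-dimensional invariant of a plane field, normalized to vanish on the standard $S^3$. The proof uses three general results of Ozsv\'ath and Szab\'o, which we state for a genus one fibered knot $K$ in a rational homology sphere $Y$.

\begin{enumerate}
\item[(a)] The group $\hfk(Y,K,j)$ vanishes for $|j|>1$ and is $\zz$ for $j=\pm1$. If $\hfk(Y,K,1)$ lies in the $\Sc$ structure $\spt$ and grading $\kappa+2$, then $\hfk(Y,K,-1)$ lies in $\bar\spt$ and grading $\kappa$. See \cite[Theorem 1.1]{oscontact} and \cite[Sections 3 and 5]{osknot}.
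\item[(b)] If the supported contact structure $\xi$ is Stein fillable, then $\spt$ is the $\Sc$ structure of $\xi$ and $\kappa+2=d_3(\xi)$. This holds because the generator of the dual group $\hfk(-Y,K,-1)$ maps to the contact class, which is non-zero and lies in that $\Sc$ structure and in grading $-d_3(\xi)$ \cite[Theorem 1.5 and Section 4]{oscontact}.
\item[(c)] Let $C=CFK^\infty(Y,K,\spc)$, so that $H_*(C\{i\geq0\})=\hfp(Y,\spc)$. There are isomorphisms of $\qq$-graded $\zz[U]$-modules
\begin{align*}
\hfp(Y_{+1}(K),\spc)&\cong H_*(C\{i\geq0\text{ or }j\geq0\}),\\
\hfp(Y_{-1}(K),\spc)&\cong H_*(C\{i\geq0,\ j\geq0\}).
\end{align*}
This is the large surgery formula, which applies to $\pm p$-surgery for $p\geq2g(K)-1=1$ \cite[Theorems 4.1 and 4.4, Corollary 4.2, Remark 4.3]{osknot}; see also \cite{osint}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
For $K$ and $C$ as above, consider the short exact sequences
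\begin{gather*}
0\to C\{i<0,\ j\geq0\}\to C\{i\geq0\text{ or }j\geq0\}\to C\{i\geq0\}\to0,\\
0\to C\{i\geq0,\ j<0\}\to C\{i\geq0\}\to C\{i\geq0,\ j\geq0\}\to0.
\end{gather*}
The part of $C$ at the lattice point $(i,j)$ has homology $\hfk(Y,K,j-i,\spc)\{2i\}$. Each of the two subcomplexes on the left is finitely generated and contains only one lattice point with $|j-i|\leq1$, namely $(-1,0)$ in the first and $(0,-1)$ in the second. By (a), the first has homology $\zz_\kappa$ if $\spc=\spt$, the second has homology $\zz_\kappa$ if $\spc=\bar\spt$, and otherwise they are acyclic.

Let $\spt_k$ and $\kappa_k$ be the data which (a) assigns to $K_k$. Apply the first sequence to $K_{k+1}$ and the second to $K_k$. By (c), each yields an exact triangle
$$\cdots\to E\to\hfp(Y_k,\spc)\to\hfp(Y_{k+1},\spc)\to E\to\cdots$$
with degrees as in \eqref{eqn:triangle}. In the first triangle, $E=\zz_{\kappa_{k+1}}$ for $\spc=\spt_{k+1}$. In the second, $E=\zz_{\kappa_k}$ for $\spc=\bar\spt_k$. In all other cases $E=0$.

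Now compare the ranks of $\hfp(Y_k,\spc)$ and $\hfp(Y_{k+1},\spc)$ in each grading. If $E=0$, they agree. If $E=\zz_s$, they differ in exactly one grading: either the rank drops in grading $s$, or it rises in grading $s+1$. Hence these ranks determine $E$, and so
$$\kappa_{k+1}=\kappa_k\qquad\text{and}\qquad\spt_{k+1}=\bar\spt_k.$$

Since $\delta$ is central and $\delta x^{-1}$ and $\delta y^{-1}$ are positive words, $\delta^k\phi$ is a product of right-handed Dehn twists for all large $k$. Its contact structure is then Stein fillable, and (b) gives $\spt_k=\so$ and the formula for $\kappa$. The relation $\spt_{k+1}=\bar\spt_k$ now shows that $\bar\spc_0=\so$, and that $\spt_k=\so$ for every $k$.
\end{proof}

The next lemma solves the triangle in the cases we shall meet.

\begin{lemma}
\label{lem:algebra}
Write $H_k=\hfp(Y_k,\so)$.
\begin{enumerate}
\item If $H_k$ and $H_{k+1}$ are towers, then $H_k\cong\tp_\kappa$ and $H_{k+1}\cong\tp_{\kappa+2}$.
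\item If $H_k$ vanishes in gradings $\leq\kappa$, then $H_{k+1}\cong H_k\oplus\zz_{\kappa+1}$.
\item If $H_{k+1}\cong\tp_d\oplus\zz^r_\kappa$ with $d\in\{\kappa,\kappa+1\}$, then $H_k\cong H_{k+1}\oplus\zz_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
In (2) we have $\iota=0$, so $f$ is injective with cokernel $\zz_{\kappa+1}$. A homogeneous lift of the generator of this cokernel is killed by $U$, because $H_{k+1}$ vanishes in grading $\kappa-1$. Thus the extension splits.

The map $\partial$ kills the image of $U$ and everything in grading $\kappa$. So in (1) and (3) it vanishes, and $f$ is onto with kernel $\zz_\kappa$. The kernel of $U$ on a tower is its lowest grading, which gives (1). In (3), $f$ is an isomorphism outside of grading $\kappa$. Consider the submodule of $H_k$ generated by the elements of grading greater than $\kappa$. In grading $\kappa$ it is cyclic if $d=\kappa$ and zero if $d=\kappa+1$, so $f$ maps it isomorphically onto $\tp_d$. Any homogeneous lift of $\zz^r_\kappa$ is killed by $U$. Hence $f$ splits.
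\end{proof}

\section{Surgery on a curve in a page}
\label{sec:page}

We now record what a single move does. As usual, $d(Y,\spc)$ denotes the correction term.

\begin{proposition}
\label{prop:move}
An increasing move takes an $L$-space to an $L$-space. Moreover, if $\gamma$ is non-separating and $D(\phi)D(\gamma\phi)>0$, then
$$\kappa(\gamma\phi)=\kappa(\phi)+\tfrac14\qquad\text{and}\qquad d(M_{\gamma\phi},\so)\geq d(M_\phi,\so)+\tfrac14.$$
\end{proposition}

View $\gamma$ as a knot in a page of $M_\phi$, and measure surgeries against the page framing. Then $M_{\gamma^l\phi}$ is the result of $-1/l$-surgery on $\gamma$. Conjugating so that $\gamma=x$ and multiplying matrices, we find that
\begin{equation}
\label{eqn:linear}
D(\gamma^l\phi)=D(\phi)+cl,\qquad\text{where }|c|=|\gamma\cdot\phi(\gamma)|.
\end{equation}
We may take $\gamma$ to be Legendrian, with contact framing equal to the page framing. Attaching a Weinstein 2-handle along it gives a cobordism $W$ from $(M_\phi,\xi_\phi)$ to $(M_{\gamma\phi},\xi_{\gamma\phi})$; see \cite{etnyre}.

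\begin{lemma}
\label{lem:W}
If $D(\phi)D(\gamma\phi)>0$, then $W$ is negative definite and $c_1(W)^2=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $t\in\qq$ be the linking number of $\gamma$ with its push-off in the page. The first homology of $-1/l$-surgery has order $|D(\phi)|\,|1-lt|$ for every $l$, so \eqref{eqn:linear} forces $c=-tD(\phi)$. The intersection form of $W$ has rank one, and its sign is that of $t-1=-D(\gamma\phi)/D(\phi)<0$.

Projection along the Reeb field identifies $\xi_\phi|_N$ with the bundle $V$ of planes tangent to the pages, and it fixes the tangent vector of $\gamma$. Now $N$ is the exterior of the zero section in the torus bundle with linear monodromy $\phi_*$. So $V$ is pulled back from an oriented plane bundle over $S^1$, and has a trivialization which is translation invariant on each page. The curve $\gamma$ is isotopic in its page to a straight curve, so its rotation number in this trivialization is zero. Since $\mathrm{coker}(\phi_*-I)$ is finite, some multiple $r\gamma$ with $r>0$ bounds a 2-chain in $N$. This chain and $r$ copies of the core of the handle form a generator of $H_2(W;\qq)$, on which $c_1(W)$ evaluates to $\pm r$ times the rotation number \cite[Proposition 2.3]{gompf}. Thus $c_1(W)$ is torsion.
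\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
Let $\phi'=\gamma^{\pm1}\phi$ be an increasing move, and let $L$ be the result of $0$-surgery on $\gamma$. This surgery compresses a page to a disk. Cutting $L$ along the disk leaves $T\times[0,1]$ with 2-handles attached along $\gamma$ at one end and $\phi(\gamma)$ at the other. Hence $L$ has a genus one Heegaard diagram with curves $\gamma$ and $\phi(\gamma)$. By \eqref{eqn:linear}, $L$ is $S^3$ or a lens space, and
$$|H_1(M_{\phi'})|=|H_1(M_\phi)|+|H_1(L)|.$$
When three Dehn fillings along slopes at mutual distance one satisfy this equation, and the two on the right are $L$-spaces, so is the third \cite[Proposition 2.1]{oslens}. This proves the first claim.

By Lemma \ref{lem:W},
$$d_3(\xi_{\gamma\phi})-d_3(\xi_\phi)=\frac{c_1(W)^2-2\chi(W)-3\sigma(W)}4=\frac{0-2+3}4=\frac14.$$
The same holds with $\delta^k\phi$ in place of $\phi$, so the formula for $\kappa$ follows from Proposition \ref{prop:triangle}. Finally, along a negative definite $\Sc$ cobordism between rational homology spheres, the correction term increases by at least $(c_1^2+b_2)/4$ \cite[Theorem 9.6 and Section 4]{osabs}. For $W$ this quantity is $1/4$.
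\end{proof}

\section{Initial $L$-spaces and gradings}
\label{sec:start}

To apply Lemma \ref{lem:algebra}, we need a place to start in each sequence $M_{\delta^k\psi}$.

\begin{proposition}
\label{prop:start}
Let $\psi$, $J$ and $\Delta$ be as in Table \ref{table}.
\begin{enumerate}
\item $M_\psi$ is an $L$-space. So is $M_{\delta^{-1}\psi}$ if $J=\tref$, and so is $M_{\delta\psi}$ if $J=-\tref$.
\item $\kappa(\psi)$ equals $\Delta-2$, $\Delta-1$ or $\Delta$, according as $J$ is $\tref$, $\fige$ or $-\tref$.
\item If $J=\fige$, then $d(M_\psi,\so)=\Delta=\kappa(\psi)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:start}] We take the three statements in turn.\medskip

\noindent\textbf{I.} Spherical space forms are $L$-spaces \cite[Proposition 2.3]{oslens}. This proves (1) when $\psi=\rho$, since the manifolds in question are then $S^3$ and the Poincar\'e spheres $S^3_{+1}(\tref)$ and $S^3_{-1}(-\tref)$. By Lemma \ref{lem:chain} and Proposition \ref{prop:move}, (1) follows for all $\psi$ outside of the third row.

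The closure of $hy^m=xy^2xy^{m+2}$ is the pretzel link $P(-2,2,m+2)$. For $m\neq-2$, its branched double cover is a rational homology sphere which is Seifert fibered over $S^2(2,2,|m+2|)$, and is therefore spherical. For $m=-2$ the cover is $\mathbb{RP}^3\#\mathbb{RP}^3$. Hence $M_{hy^m}$ and $M_{h^{-1}y^m}=-M_{hy^{-m}}$ are $L$-spaces for all $m$.\medskip

\noindent\textbf{II.} For $J=\tref$, $\fige$ and $-\tref$, the group $\hfk(S^3,J,-1)$ lies in grading $\kappa(\rho)=-2$, $-1$ and $0$, respectively \cite[Theorem 1.3]{osalt}. By Proposition \ref{prop:move}, a move changes $\kappa$ by a quarter of the change in exponent sum. Lemma \ref{lem:chain} then gives $\kappa(\psi)=\kappa(\rho)+\Delta$.\medskip

\noindent\textbf{III.} Here $\psi=w$. The braids $x^ny^{-1}$ and $xy^{-A}$ close up to the $(2,n)$ and $(2,-A)$ torus links, whose branched double covers are $\pm L(n,1)$ and $\pm L(A,1)$. Up to an overall sign, the correction terms of $L(p,1)$ are the numbers $((2i-p)^2-p)/4p$ with $0\leq i<p$ \cite[Proposition 4.8]{osabs}. Each has absolute value at most $(p-1)/4$.

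Every word in $x$ and $y^{-1}$ which contains both letters has $D<0$. So deleting all but one $y^{-1}$ from $w$ is a sequence of $A-1$ moves, each adding a right-handed twist. Likewise, $w$ is obtained from $xy^{-A}$ by $n-1$ such moves. By Proposition \ref{prop:move},
$$-\frac{A-1}4+\frac{n-1}4\ \leq\ d(M_w,\so)\ \leq\ \frac{n-1}4-\frac{A-1}4.$$
Thus $d(M_w,\so)=(n-A)/4$.
\end{proof}

\section{The graded modules $\hfp(M_\phi)$ and $\hfp(\mt_\phi)$}
\label{sec:main}

\subsection{Rational homology spheres}
We can now prove Baldwin's result \cite[Theorem 6.2]{bald2}. By Section \ref{sec:mcg}, it covers every $\phi$ with $b_1(M_\phi)=0$.

\begin{theorem}
\label{thm:main}
Let $\phi=h^{2k}\psi$, where $k\in\zz$ and $\psi$, $J$ and $\Delta$ are as in Table \ref{table}. Then, as $\qq$-graded $\zz[U]$-modules,
$$\hfp(M_\phi,\so)\cong\hfp(S^3_{-1/k}(J))\{\Delta\},$$
and $\hfp(M_\phi,\spc)\cong\tp_{d(M_\phi,\spc)}$ for all $\spc\neq\so$.
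\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\spc\neq\so$, Proposition \ref{prop:triangle} gives $\hfp(M_\phi,\spc)\cong\hfp(M_\psi,\spc)$, which is a tower because $M_\psi$ is an $L$-space.

Let $H_k=\hfp(M_{\delta^k\psi},\so)$ and $\kappa=\kappa(\psi)$. Proposition \ref{prop:start} and Lemma \ref{lem:algebra}.(1) give the following initial values:
\begin{itemize}
\item if $J=\tref$, then $H_{-1}\cong\tp_\kappa$ and $H_0\cong\tp_{\kappa+2}$, with $\kappa=\Delta-2$;
\item if $J=-\tref$, then $H_0\cong\tp_\kappa$ and $H_1\cong\tp_{\kappa+2}$, with $\kappa=\Delta$;
\item if $J=\fige$, then $H_0\cong\tp_{\kappa+1}$, with $\kappa=\Delta-1$.
\end{itemize}
Beyond these values, each increase of $k$ adds a summand $\zz_{\kappa+1}$ by Lemma \ref{lem:algebra}.(2), and each decrease adds a summand $\zz_\kappa$ by Lemma \ref{lem:algebra}.(3). Therefore $H_k\{-\Delta\}$ is given by
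\begin{equation}
\label{eqn:answer}
\renewcommand{\arraystretch}{1.3}
\begin{array}{lllll}
J=\tref: & \tp_0\oplus\zz^{k}_{-1} & \text{if }k\geq0,\quad & \tp_{-2}\oplus\zz^{-k-1}_{-2} & \text{if }k<0;\\
J=-\tref: & \tp_2\oplus\zz^{k-1}_{1} & \text{if }k>0, & \tp_{0}\oplus\zz^{-k}_{0} & \text{if }k\leq0;\\
J=\fige: & \tp_0\oplus\zz^{k}_{0} & \text{if }k\geq0, & \tp_{0}\oplus\zz^{-k}_{-1} & \text{if }k<0.
\end{array}
\end{equation}
These modules depend only on $J$ and $k$. Each model $\rho$ is itself conjugate to some $\psi$ in Table \ref{table}, with the same $J$ and with $\Delta=0$. Since $M_{\delta^k\rho}=S^3_{-1/k}(J)$, the modules in \eqref{eqn:answer} are $\hfp(S^3_{-1/k}(J))$.
\end{proof}

The classification in \cite[Theorem 4.1]{bald2} can be read off from \eqref{eqn:answer}.

\begin{corollary}
$M_{h^{2k}\psi}$ is an $L$-space if and only if $k=0$, or $k=-1$ and $J=\tref$, or $k=1$ and $J=-\tref$. \qed
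\end{corollary}

\subsection{Torus bundles}
Let $(\spc,i)$ denote the $\Sc$ structure on $\mt_\phi$ which restricts to $\spc$ on $N$ and whose first Chern class evaluates to $2i$ on the fiber. The following is \cite[Theorem 6.4]{bald2}. It covers every torus bundle with $b_1=1$.

\begin{theorem}
\label{thm:bundle}
Let $\phi=h^{2k}\psi$ be as in Theorem \ref{thm:main}. Then $\hfp(\mt_\phi,(\spc,i))=0$ for $i\neq0$, and
$$\hfp(\mt_\phi,(\spc,0))\cong
\begin{cases}
\hfp(S^3_0(J))\{\Delta\}, & \text{if }\spc=\so,\\
\tp_{d(M_\phi,\spc)+1/2}\oplus\tp_{d(M_\phi,\spc)-1/2}, & \text{if }\spc\neq\so.
\end{cases}$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
The vanishing is the adjunction inequality for the torus fiber \cite[Theorem 7.1]{osprop}. Let $Y=M_{\delta^l\psi}$ and $Y'=M_{\delta^{l+1}\psi}$, where $l=-1$ if $J=\tref$ and $l=0$ otherwise. Fix $\spc$. By the proof of Theorem \ref{thm:main}, $\hfp(Y,\spc)$ is a tower $\tp_d$, and $\hfp(Y',\spc)$ is supported in gradings $d+2\zz$. The manifolds $\mt_\phi$ and $Y$ are the $0$- and $+1$-surgeries on the binding of $Y'$. So there is an exact triangle
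$$\cdots\to\hfp(Y',\spc)\xrightarrow{F_1}\hfp(\mt_\phi,(\spc,0))\xrightarrow{F_2}\hfp(Y,\spc)\xrightarrow{F_3}\cdots$$
in which $F_1$ and $F_2$ have degree $-1/2$; see \cite[Theorem 9.12]{osprop} and \cite[Section 3]{osabs}.

Split the middle term as $P\oplus Q$, where $P$ is supported in gradings $d-\frac12+2\zz$ and $Q$ in gradings $d+\frac12+2\zz$. By parity, $F_1$ has image $P$ and $F_2$ is injective on $Q$. Since $b_1(\mt_\phi)=1$, the middle term is $\zz$ in each large grading in $d+\frac12+\zz$ \cite[Theorem 10.1]{osprop}. In large gradings $F_1$ is therefore a surjection $\zz\to\zz$, so $\ker F_1$ is killed by a power of $U$. But $\ker F_1=\mathrm{im}\,F_3$ is a quotient of a tower, so $U$ acts on it surjectively. Hence $F_3=0$, and
$$\hfp(\mt_\phi,(\spc,0))\cong\hfp(Y',\spc)\{-\tfrac12\}\oplus\hfp(Y,\spc)\{\tfrac12\}.$$
For $\spc\neq\so$, both $\hfp(Y,\spc)$ and $\hfp(Y',\spc)$ are $\tp_{d(M_\phi,\spc)}$. For $\spc=\so$, Theorem \ref{thm:main} shows that the right-hand side is the corresponding module for $\mt_\rho=S^3_0(J)$, shifted by $\Delta$.
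\end{proof}

\end{document}
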